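\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\def\mod{\mathop{\rm mod}\nolimits}
\def\rad{\mathop{\rm rad}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\pd{\mathop{\rm pd}\nolimits}
\def\gldim{\mathop{\rm gl.dim}\nolimits}
\def\domdim{\mathop{\rm dom.dim}\nolimits}
\def\add{\mathop{\rm add}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}

\title{\Large \bf A Short Proof of the Structure Theorem for Higher Auslander
Algebras with Trivial Maximal Orthogonal Subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=18pt

\maketitle

\begin{abstract}
Huang and Zhang proved that an Artinian $(n-1)$-Auslander algebra of
global dimension $n\geq 2$ with a trivial maximal $(n-1)$-orthogonal
subcategory is a Nakayama algebra. They also found the homological
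dimensions of its indecomposable modules and, over an algebraically
closed field, its quiver and relations. We give a short elementary
proof of these results. The hypotheses force each indecomposable
injective module to be projective or simple, and one lemma on modules
of length two then builds a whole block from a simple injective
module. The assumption on the global dimension turns out to be needed
only to exclude semisimple algebras.
\end{abstract}

\vspace{0.5cm}

\centerline{\large \bf 1. Introduction}

\vspace{0.2cm}

Maximal $(n-1)$-orthogonal subcategories, also called $n$-cluster
tilting subcategories, are the setting of Iyama's higher
Auslander-Reiten theory [Iy2]. Such a subcategory contains all
projective and all injective modules, and it is called trivial when it
has no other indecomposable objects. In [Iy3, Theorem 1.19], Iyama
classified the finite-dimensional $(n-1)$-Auslander algebras having a
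maximal $(n-1)$-orthogonal subcategory, trivial or not, within his
theory of $n$-complete algebras.

Huang and Zhang studied the trivial case over Artinian algebras. Let
$\Lambda$ be an $(n-1)$-Auslander algebra of global dimension $n\geq
2$. They showed in [HuZ1, Corollary 3.10] that $\Lambda$ has a trivial
maximal $(n-1)$-orthogonal subcategory exactly when its simple modules
of projective dimension $n$ are injective. Their structure theorem
[HuZ2, Theorems 4.4, 4.9, 5.4 and 5.9] says that $\Lambda$ is then a
Nakayama algebra, that $\pd_{\Lambda}M+\id_{\Lambda}M=n$ for each
indecomposable module $M$ which is not projective-injective, and that
over an algebraically closed field the only basic connected example is
the radical square zero algebra of the linear quiver with $n+1$
vertices.

The proof in [HuZ2] shows by one induction that each such $M$ is a
syzygy of a simple injective module, and by another that these
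syzygies are simple. It draws on the criterion from [HuZ1], results of
Iwanaga and Sato on Gorenstein rings [IS], a duality of Iyama for
simple modules [Iy1], and the left-right symmetry of higher Auslander
algebras. The classification then uses the quivers of Nakayama
algebras and almost split sequences. Our aim is to prove the structure
theorem without any of these tools. We proceed as follows.

In Section 2, we consider algebras whose indecomposable injective
modules are projective or simple. The key step is Lemma 2.1, which is
proved by extending a single homomorphism. Repeating it, we obtain all
the indecomposable modules of any block that has a simple injective
module.

In Section 3, we show that this applies whenever $\Lambda$ has
dominant dimension at least $n$ and a trivial maximal
$(n-1)$-orthogonal subcategory. This characterizes such Artinian
algebras, with no assumption on the global dimension (Theorem 3.3). In
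Section 4, we read off the quiver and relations over an algebraically
closed field. Apart from the basic properties of projective covers and
injective envelopes, we quote only Gabriel's presentation of a basic
algebra by a quiver and, for one corollary, the symmetry of tilting
modules.

Several ingredients have precedents. The Ext computation that opens
the proof of Lemma 3.2 occurs in the proof of [HuZ1, Corollary 3.10].
The chain of simple modules that we construct is the one found in
[HuZ2, Proposition 4.5], and connectedness is used as in [HuZ2,
Proposition 5.3]. Ringel and Xiong [RX, Lemmas 2--4] build similar
chains step by step, for rings already known to have radical square
zero. Finally, Proposition 2.3 is close to Reiten's description [R] of
the algebras stably equivalent to self-injective ones, whose blocks
are self-injective or Nakayama with radical square zero, and we claim
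no novelty for its statement. What this paper adds is the reduction of
the structure theorem to that proposition, together with a direct
proof.

\vspace{0.5cm}

\centerline{\large \bf 2. Injective modules of length at most two}

\vspace{0.2cm}

This section fixes the notation and contains the main argument.

Let $\Lambda$ be a non-zero Artinian algebra, that is, an algebra
finitely generated as a module over a commutative Artinian ring. All
modules belong to the category $\mod\Lambda$ of finitely generated
left $\Lambda$-modules. For a module $M$, we write $P_0(M)$ for its
projective cover, $I^j(M)$ for the $j$th term of its minimal injective
resolution, and $\pd_{\Lambda}M$ and $\id_{\Lambda}M$ for its
projective and injective dimensions. Simple modules are counted up to
isomorphism. We need two standard facts.

\vspace{0.2cm}

(F1) {\it For a simple module $S$ and $j\geq 0$, we have
$\Ext^j_{\Lambda}(S,M)\neq 0$ if and only if $I^0(S)$ is a direct
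summand of $I^j(M)$.} Indeed, $\Hom_{\Lambda}(S,-)$ kills the
differentials of a minimal injective resolution, so
$\Ext^j_{\Lambda}(S,M)\cong\Hom_{\Lambda}(S,I^j(M))$.

(F2) {\it Let $\Lambda$ be connected, and let $\mathscr{S}$ be a
non-empty set of simple modules which contains the composition factors
of $P_0(S)$ and $I^0(S)$ for each $S\in\mathscr{S}$. Then
$\mathscr{S}$ contains every simple module.} Indeed, for simple
modules $S$ and $T$, a non-zero map $P_0(T)\to P_0(S)$ makes $T$ a
composition factor of $P_0(S)$. This gives a non-zero map $P_0(S)\to
I^0(T)$, so $S$ is a composition factor of $I^0(T)$. Hence there are
no non-zero maps, in either direction, between the projective covers
of the simple modules inside $\mathscr{S}$ and those outside it.

\vspace{0.2cm}

We study the following condition on $\Lambda$:
$$\mbox{\it every indecomposable injective module is projective or
simple.}\eqno{(*)}$$

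{\bf Lemma 2.1} {\it Assume $(*)$, and let $0\to S\to E\to T\to 0$ be
a non-split exact sequence with $S$ and $T$ simple. If $I^0(T)$ has
length at most two, then $E$ is projective-injective.}

\vspace{0.2cm}

{\it Proof.} The socle of $E$ is $S$, so we may regard $E$ as a
submodule of $I=I^0(S)$. Then $I$ is not simple, and so it is
projective by $(*)$. We have to show that $E=I$.

Suppose not. Then $E\subseteq\rad I$, because $\rad I$ is the only
maximal submodule of the indecomposable projective module $I$. Extend
$E\twoheadrightarrow T\hookrightarrow I^0(T)$ to a homomorphism
$f:I\to I^0(T)$. We have
$$T=f(E)\subseteq f(\rad I)=\rad f(I)\subsetneq f(I)\subseteq I^0(T).$$
Hence $I^0(T)$ has length exactly two and $f$ is onto. By $(*)$,
$I^0(T)$ is projective, so $f$ splits. As $I$ is indecomposable, $f$
is an isomorphism. This contradicts $f(S)=0$. $\hfill{\square}$

\vspace{0.2cm}

Iterating this lemma leads to the following algebras.

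\vspace{0.2cm}

{\bf Definition 2.2} Let $m\geq 0$. We say that $\Lambda$ is {\it of
type} $L_m$ if its simple modules can be listed without repetition as
$S_0,\dots,S_m$ so that $S_0$ is injective, $S_m$ is projective, and
for $0\leq i<m$ there is a non-split exact sequence
$$0\to S_{i+1}\to E_i\to S_i\to 0 \eqno{(1)}$$
with $E_i$ projective-injective.

\vspace{0.2cm}

In any such sequence, $E_i\cong P_0(S_i)\cong I^0(S_{i+1})$. The
algebras of type $L_0$ are the simple algebras.

\vspace{0.2cm}

{\bf Proposition 2.3} {\it If $\Lambda$ is connected, satisfies $(*)$
and has a simple injective module $S_0$, then $\Lambda$ is of type
$L_m$ for some $m\geq 0$.}

\vspace{0.2cm}

{\it Proof.} We start from $S_0$. Suppose that we have reached a
simple module $S_i$ whose injective envelope has length at most two.
If $S_i$ is projective, we stop. Otherwise, let $E_i$ be the quotient
of $P_0(S_i)$ by a maximal submodule of its radical. This gives a
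non-split sequence (1) with $S_{i+1}$ simple, and $E_i$ is
projective-injective by Lemma 2.1. Thus $I^0(S_{i+1})\cong E_i$ has
length two, and we can continue.

Splicing these sequences gives minimal injective resolutions
$$0\to S_i\to E_{i-1}\to\cdots\to E_0\to S_0\to 0. \eqno{(2)}$$
So $\id_{\Lambda}S_i=i$, and the $S_i$ are pairwise non-isomorphic.
The process therefore stops, at a projective module $S_m$. The
projective covers and injective envelopes of $S_0,\dots,S_m$ are among
$S_0$, $S_m$ and the $E_i$. By (F2), there are no other simple
modules. $\hfill{\square}$

\vspace{0.2cm}

The modules over these algebras are easy to describe.

\vspace{0.2cm}

{\bf Lemma 2.4} {\it Let $\Lambda$ be of type $L_m$.

(a) The indecomposable modules are $S_0,\dots,S_m$ and
$E_0,\dots,E_{m-1}$.

(b) $\id_{\Lambda}S_i=i$ and $\pd_{\Lambda}S_i=m-i$. In particular,
$\gldim\Lambda=m$.

(c) $\Ext^j_{\Lambda}(S_i,S_k)\neq 0$ if and only if $j=k-i$.}

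\vspace{0.2cm}

{\it Proof.} (a) Let $M$ be indecomposable. If some $E_i$ embeds in
$M$, then $M\cong E_i$ because $E_i$ is injective. Otherwise, every
map to $M$ from one of the indecomposable projective modules
$E_0,\dots,E_{m-1},S_m$ has zero or simple image. Since $M$ is the sum
of these images, it is semisimple, and hence simple.

(b) The minimal injective resolution of $S_i$ is (2), and its minimal
projective resolution is $0\to S_m\to E_{m-1}\to\cdots\to E_i\to
S_i\to 0$.

(c) By (2), $I^j(S_k)$ is $I^0(S_{k-j})$ for $j\leq k$ and is zero for
$j>k$. Now apply (F1). $\hfill{\square}$

\vspace{0.5cm}

\centerline{\large \bf 3. The structure theorem for Artinian algebras}

\vspace{0.2cm}

We now bring in maximal orthogonal subcategories. From here on $n\geq
2$, and $\mathscr{C}$ denotes the subcategory of $\mod\Lambda$ formed
by the direct sums of a projective module and an injective module. Put
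$${}^{\bot}\mathscr{C}=\{X\ |\ \Ext^j_{\Lambda}(X,\mathscr{C})=0
\mbox{ for }1\leq j\leq n-1\},$$
$$\mathscr{C}^{\bot}=\{X\ |\ \Ext^j_{\Lambda}(\mathscr{C},X)=0
\mbox{ for }1\leq j\leq n-1\}.$$

{\bf Definition 3.1} (a) ([Iy3]) We write $\domdim\Lambda\geq n$ if
$I^0(\Lambda),\dots,I^{n-1}(\Lambda)$ are projective. If in addition
$\gldim\Lambda\leq n$, then $\Lambda$ is an {\it $(n-1)$-Auslander
algebra}.

(b) ([Iy2], [HuZ1]) $\Lambda$ {\it admits a trivial maximal
$(n-1)$-orthogonal subcategory} if
$\mathscr{C}={}^{\bot}\mathscr{C}=\mathscr{C}^{\bot}$.

\vspace{0.2cm}

The functorial finiteness required in [Iy2] is automatic here, since
$\mathscr{C}$ has an additive generator. The next lemma links these
notions to Section 2.

\vspace{0.2cm}

{\bf Lemma 3.2} {\it If $\domdim\Lambda\geq n$ and
${}^{\bot}\mathscr{C}\subseteq\mathscr{C}$, then $\Lambda$ satisfies
$(*)$ and has a simple injective module.}

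\vspace{0.2cm}

{\it Proof.} Let $S$ be a simple module with $I^0(S)$ not projective.
By (F1), $\Ext^j_{\Lambda}(S,\Lambda)=0$ for $0\leq j\leq n-1$. The
cases $j\geq 1$ give $S\in{}^{\bot}\mathscr{C}\subseteq\mathscr{C}$,
so $S$ is projective or injective. The case $j=0$ shows that $S$ is
not projective. Hence $I^0(S)=S$. This proves $(*)$, and it provides a
simple injective module if such an $S$ exists.

If none exists, then all injective modules are projective. There are
as many indecomposable injective modules as indecomposable projective
ones, so $\mathscr{C}$ consists of injective modules. Then
$\mod\Lambda={}^{\bot}\mathscr{C}\subseteq\mathscr{C}$, and every
simple module is injective. $\hfill{\square}$

\vspace{0.2cm}

We can now prove the main result.

\vspace{0.2cm}

{\bf Theorem 3.3} {\it For an Artinian algebra $\Lambda$ and $n\geq
2$, the following are equivalent.

(a) $\domdim\Lambda\geq n$ and $\Lambda$ admits a trivial maximal
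$(n-1)$-orthogonal subcategory.

(b) Every block of $\Lambda$ is simple or of type $L_n$.

\noindent When they hold, $\Lambda$ is an $(n-1)$-Auslander algebra,
and $\gldim\Lambda=n$ unless $\Lambda$ is semisimple.}

\vspace{0.2cm}

{\it Proof.} The last assertion follows from Lemma 2.4(b). Both
conditions can be checked block by block, so let $\Lambda$ be
connected. By Lemma 3.2 and Proposition 2.3, condition (a) implies
that $\Lambda$ is of type $L_m$ for some $m$. A simple algebra clearly
satisfies (a). It remains to show that an algebra of type $L_m$ with
$m\geq 1$ satisfies (a) if and only if $m=n$.

For such an algebra, $S_m$ is the only indecomposable projective
module that is not injective, and $S_0$ is the only indecomposable
injective module that is not projective. So the resolution (2) of
$S_m$ shows that $\domdim\Lambda\geq n$ if and only if $m\geq n$. The
modules $E_i$ lie in each of $\mathscr{C}$, ${}^{\bot}\mathscr{C}$ and
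$\mathscr{C}^{\bot}$. By Lemma 2.4, the other indecomposable modules
are the $S_i$, and
\begin{align*}
S_i\in\mathscr{C}&\iff i\in\{0,m\},\\
S_i\in{}^{\bot}\mathscr{C}&\iff m-i\notin\{1,\dots,n-1\},\\
S_i\in\mathscr{C}^{\bot}&\iff i\notin\{1,\dots,n-1\}.
\end{align*}
If $m=n$, the three conditions agree, and (a) holds. If $m>n$, then
$S_1$ lies in ${}^{\bot}\mathscr{C}$ but not in $\mathscr{C}$, and (a)
fails. $\hfill{\square}$

\vspace{0.2cm}

This contains [HuZ2, Theorems 4.4 and 4.9].

\vspace{0.2cm}

{\bf Corollary 3.4} {\it Suppose that $\Lambda$ is an
$(n-1)$-Auslander algebra of global dimension $n$ which admits a
trivial maximal $(n-1)$-orthogonal subcategory.

(a) $\Lambda$ is a Nakayama algebra of finite representation type, and
$\rad^2\Lambda=0$.

(b) If $M$ is indecomposable and not projective-injective, then $M$ is
simple and $\pd_{\Lambda}M+\id_{\Lambda}M=n$.

(c) Every indecomposable module $M$ satisfies $\pd_{\Lambda}M\leq n-1$
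or $\id_{\Lambda}M\leq n-1$.}

\vspace{0.2cm}

{\it Proof.} By Theorem 3.3 and Lemma 2.4(a), there are finitely many
indecomposable modules, and all are uniserial of length at most two.
This gives (a). Those which are not projective-injective are the
modules $S_i$ of the blocks of type $L_n$. So Lemma 2.4(b) gives (b),
and (c) follows. $\hfill{\square}$

\vspace{0.2cm}

We also recover [HuZ2, Corollary 4.12], without passing through
quasi-tilted algebras. An algebra is {\it tilted} if it is the
endomorphism algebra of a tilting module over a hereditary Artinian
algebra. We use the following part of the Brenner-Butler theorem (see
[HRi]): if $T$ is a tilting $\Lambda$-module and
$\Gamma=\End_{\Lambda}(T)^{op}$, then $T_{\Gamma}$ is a tilting module
and $\Lambda\cong\End(T_{\Gamma})$.

\vspace{0.2cm}

{\bf Corollary 3.5} {\it If $n=2$ in Corollary 3.4, then $\Lambda$ is
a tilted algebra of finite representation type.}

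\vspace{0.2cm}

{\it Proof.} By Theorem 3.3, we may assume that $\Lambda$ is of type
$L_2$. Put $T=E_1\oplus S_1\oplus E_0$. By Lemma 2.4,
$\pd_{\Lambda}T=1$ and $\Ext^1_{\Lambda}(T,T)=0$. The sequence $0\to
S_2\to E_1\to S_1\to 0$ then shows that $T$ is a tilting module. It
suffices to prove that $\Gamma=\End_{\Lambda}(T)^{op}$ is hereditary.

Write $F=\Hom_{\Lambda}(T,-)$. The indecomposable projective
$\Gamma$-modules are $FE_1$, $FS_1$ and $FE_0$, and we have $FS_2=0$.
A non-isomorphism from an indecomposable summand of $T$ to $E_i$ has
image in $\rad E_i=S_{i+1}$, and one to $S_1$ factors through $E_1\to
S_1$. Hence $\rad FE_1=0$, $\rad FE_0\cong FS_1$ and $\rad FS_1\cong
FE_1$. All three radicals are projective, as required.
$\hfill{\square}$

\vspace{0.5cm}

\centerline{\large \bf 4. The quiver in the finite-dimensional case}

\vspace{0.2cm}

Finally, let $K$ be an algebraically closed field and $\Lambda$ a
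finite-dimensional $K$-algebra. Let $Q$ be the quiver
$$\xymatrix{1 & \ar[l]_{\beta _{1}} 2 & \ar[l]_{\beta _{2}} 3 &
\ar[l]_{\beta _{3}} \cdots & \ar[l]_{\beta _{n}} n+1}$$
and put $\Lambda_n=KQ/\langle\beta_i\beta_{i+1}\ |\ 1\leq i\leq
n-1\rangle$. Paths are composed from right to left, so left modules
are representations of $Q$. We write $S(v)$, $P(v)$ and $I(v)$ for the
simple, projective and injective modules at the vertex $v$.

Gabriel's theorem states that a basic finite-dimensional $K$-algebra
is the quotient of the path algebra of its ordinary quiver by an
admissible ideal (see [AuRS, Chapter III, Section 1]). Such an ideal
is contained in the ideal generated by the paths of length two.

\vspace{0.2cm}

{\bf Lemma 4.1} {\it A basic algebra $\Lambda$ is of type $L_n$ if and
only if $\Lambda\cong\Lambda_n$.}

\vspace{0.2cm}

{\it Proof.} Over $\Lambda_n$ we have $P(1)=S(1)$ and $I(n+1)=S(n+1)$.
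For $1\leq v\leq n$, both $P(v+1)$ and $I(v)$ are the two-dimensional
representation on which $\beta_v$ acts as the identity of $K$. So
$\Lambda_n$ is of type $L_n$, with $S_i=S(n+1-i)$.

Conversely, let $\Lambda$ be of type $L_n$. Then $\rad P_0(S_i)\cong
S_{i+1}$ for $i<n$, and $\rad P_0(S_n)=0$. Thus the ordinary quiver of
$\Lambda$ is $Q$ and $\rad^2\Lambda=0$. By Gabriel's theorem,
$\Lambda\cong\Lambda_n$. $\hfill{\square}$

\vspace{0.2cm}

We arrive at [HuZ2, Theorems 5.4 and 5.9].

\vspace{0.2cm}

{\bf Theorem 4.2} {\it For a finite-dimensional $K$-algebra $\Lambda$
and $n\geq 2$, the following are equivalent.

(a) $\Lambda$ is an $(n-1)$-Auslander algebra of global dimension $n$
which admits a trivial maximal $(n-1)$-orthogonal subcategory.

(b) The basic algebra of $\Lambda$ is isomorphic to
$K^r\times(\Lambda_n)^t$ for some $r\geq 0$ and $t\geq 1$.

\noindent In particular, a basic and connected algebra satisfies (a)
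if and only if it is isomorphic to $\Lambda_n$.}

\vspace{0.2cm}

{\it Proof.} Condition (a) is Morita invariant, so we may assume that
$\Lambda$ is basic. By Theorem 3.3, (a) holds if and only if every
block is simple or of type $L_n$, and at least one is of type $L_n$. A
basic simple $K$-algebra is $K$, and Lemma 4.1 identifies the other
blocks. $\hfill{\square}$

\vspace{0.2cm}

{\it Remark.} The passage to the basic algebra and the condition
$t\geq 1$ are left implicit in [HuZ2, Theorem 5.9]. The first is
needed because (a) is Morita invariant, and the second because
$\gldim\Lambda=n$.

\vspace{0.5cm}

\begin{thebibliography}{HuZ2}

\bibitem[AuRS]{B1} M. Auslander, I. Reiten and S.O. Smal\o,
Representation Theory of Artin Algebras. Cambridge Studies in Adv.
Math. {\bf 36}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem[HRi]{B2} D. Happel and C.M. Ringel, {\it Tilted algebras}.
Trans. Amer. Math. Soc. {\bf 274}(1982), 399--443.

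\bibitem[HuZ1]{B3} Z.Y. Huang and X.J. Zhang, {\it The existence of
maximal $n$-orthogonal subcategories}. J. Algebra {\bf 321}(2009),
2829--2842; arXiv:0903.0758.

\bibitem[HuZ2]{B4} Z.Y. Huang and X.J. Zhang, {\it Higher Auslander
algebras admitting trivial maximal orthogonal subcategories}. J.
Algebra {\bf 330}(2011), 375--387. Statement numbers refer to
arXiv:0903.0761.

\bibitem[IS]{B5} Y. Iwanaga and H. Sato, {\it On Auslander's
$n$-Gorenstein rings}. J. Pure Appl. Algebra {\bf 106}(1996), 61--76.

\bibitem[Iy1]{B6} O. Iyama, {\it $\tau$-Categories III: Auslander
orders and Auslander-Reiten quivers}. Algebr. Represent. Theory {\bf
8}(2005), 601--619.

\bibitem[Iy2]{B7} O. Iyama, {\it Higher-dimensional Auslander-Reiten
theory on maximal orthogonal subcategories}. Adv. Math. {\bf
210}(2007), 22--50.

\bibitem[Iy3]{B8} O. Iyama, {\it Cluster tilting for higher Auslander
algebras}. Adv. Math. {\bf 226}(2011), 1--61; arXiv:0809.4897.

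\bibitem[R]{B9} I. Reiten, {\it Stable equivalence of self-injective
algebras}. J. Algebra {\bf 40}(1976).

\bibitem[RX]{B10} C.M. Ringel and B.-L. Xiong, {\it On radical square
zero rings}. arXiv:1112.1422.

\end{thebibliography}
\end{document}
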